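# Isometries of weak-type spaces over arbitrary semifinite von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all surjective isometries between spaces of measurable operators with quasi-norm $\sup_{t>0}\varphi(t)\mu_t(x)$, where $\varphi$ is any continuous, strictly increasing, doubling function. The semifinite von Neumann algebras are arbitrary, the two spaces may have different functions $\varphi$, and the isometries are not assumed to be linear or positive. We also treat the self-adjoint parts. In particular, we classify noncommutative weak $L^p$ spaces and their surjective isometries for all $0<p<\infty$, with no assumption of non-atomicity or $\sigma$-finiteness. The main step is to show that the quasi-norm determines the operator norm up to a constant.

## 1. Introduction

Throughout, $(\mathcal M,\tau)$ and $(\mathcal N,\nu)$ are nonzero von Neumann algebras with faithful normal semifinite traces. We write $S(\mathcal M,\tau)$ for the $*$-algebra of $\tau$-measurable operators and $\mu_t(x)$ for the singular value function.

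A *gauge* is a continuous, strictly increasing function $\varphi:(0,\infty)\to(0,\infty)$ such that $\varphi(2t)\le K\varphi(t)$ for some $K$ and all $t$. We put $\varphi(0)=0$ and $\varphi(\infty)=\sup\varphi$. Both $\varphi(0+)>0$ and $\varphi(\infty)<\infty$ are allowed. Define

$$
Q(x)=\sup_{t>0}\varphi(t)\mu_t(x),\qquad
E_\varphi(\mathcal M)=\{x\in S(\mathcal M,\tau):Q(x)<\infty\}.
$$

We use the letter $Q$ for the quasi-norm of every such space. The gauge $t^{1/p}$ gives $L^{p,\infty}(\mathcal M,\tau)$ with its natural quasi-norm. The gauges $1/\Phi^{-1}(1/t)$, where $\Phi$ is a finite Young function vanishing only at $0$, give weak Orlicz spaces. An *isometry* is any map $F$ satisfying $Q(F(x)-F(y))=Q(x-y)$ for all $x,y$.

### Previous results

The best previous results concern complex-linear isometries of one space onto itself.

* Fang, Gao, Huang and Sukochev [FGHS, Theorem 1.8] treated $L^{p,\infty}(\mathcal M,\tau)$ for $1<p<\infty$, with $\mathcal M$ non-atomic and $\sigma$-finite. The isometries are the maps $auJ$, where $a>0$, $u$ is unitary, and $J$ is a Jordan $*$-automorphism with $\tau\circ J=a^{-p}\tau$. Their method uses the Banach envelope and applies to a class of normable spaces.
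* The same authors treated $\ell^{p,\infty}$ and the weak Schatten ideals on a separable Hilbert space for all $p>0$, and some more general sequence spaces and ideals [FGHS, §1.5 and Chapter 7].
* They also described the *positive* surjective isometries for general unbounded $\varphi$, in two cases: $\mathcal M$ is non-atomic and $1/\varphi$ is integrable at $0$, or $\mathcal M$ is atomic with all atoms of trace one [FGHS, Theorems 1.6 and 1.7]. These two theorems allow some functions $\varphi$ that are not gauges in our sense.
* Wang and Luo [WL, Theorem 1] obtained the formula $auJ$ for $0<p\le1$, with $\mathcal M$ non-atomic and $\sigma$-finite and $\tau(1)=\infty$. They also settled the case $\tau(1)<\infty$ for all $p$ [WL, Theorem 19].

Guo and Huang [GH] classified real-linear isometries of self-adjoint parts of symmetric spaces over non-atomic algebras. They assume an order-continuous norm, which excludes weak $L^p$.

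### New results

**Theorem 1.** *Let $(\mathcal M,\tau)$ and $(\mathcal N,\nu)$ be arbitrary, and let $\varphi,\psi$ be gauges.*

*(a) A map $F:E_\varphi(\mathcal M)\to E_\psi(\mathcal N)$ is a surjective isometry if and only if*

$$
F(x)=F(0)+a\,u\,\bigl(\pi J(x)+(1-\pi)J(x)^*\bigr),\tag{1.1}
$$

*where $a>0$, $u\in\mathcal N$ is unitary, $\pi\in\mathcal N$ is a central projection, and $J:\mathcal M\to\mathcal N$ is a Jordan $*$-isomorphism such that*

$$
a\,\psi\bigl(\nu(J(e))\bigr)=\varphi\bigl(\tau(e)\bigr)\quad\text{for every projection }e\in\mathcal M.\tag{1.2}
$$

*Such a $J$ extends canonically to measurable operators, and (1.1) refers to this extension. The quadruple $(a,u,\pi,J)$ is unique, and $F-F(0)$ is complex-linear if and only if $\pi=1$.*

*(b) A map $F:E_\varphi(\mathcal M)_{\rm sa}\to E_\psi(\mathcal N)_{\rm sa}$ is a surjective isometry if and only if $F(x)=F(0)+auJ(x)$, with $a,J$ as in (a) and $u$ a central self-adjoint unitary. The triple $(a,u,J)$ is unique.*

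**Corollary 2.** *Let $0<p,q<\infty$.*

*(a) The surjective complex-linear isometries $L^{p,\infty}(\mathcal M,\tau)\to L^{p,\infty}(\mathcal N,\nu)$ are exactly the maps $auJ$, where $a>0$, $u$ is unitary, and $J$ is a Jordan $*$-isomorphism with $\nu\circ J=a^{-p}\tau$.*

*(b) Suppose $\mathcal M\ne\mathbb C1$. There is a surjective isometry $L^{p,\infty}(\mathcal M,\tau)\to L^{q,\infty}(\mathcal N,\nu)$ if and only if $p=q$ and some Jordan $*$-isomorphism $J:\mathcal M\to\mathcal N$ satisfies $\nu\circ J=\kappa\tau$ for a constant $\kappa>0$.*

Corollary 2(a) contains all the weak $L^p$ results listed above. Theorem 1 goes beyond them in four ways.

1. The algebras need not be $\sigma$-finite, and they may have a non-atomic part together with atoms of arbitrary traces. For infinite traces this is, to our knowledge, new for every $p$, even in the commutative case.
2. The power $t^{1/p}$ is replaced by any gauge, with no hypothesis of positivity, normability or integrability.
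3. Linearity is not assumed. Part (b) covers spaces of real-valued functions.
4. The domain and range may differ, so the spaces themselves are classified.

### Method

We study the directions in which $Q$ does not decrease at a partial isometry $v$ with support of finite trace. Among bounded directions, they form a cone that encodes the order of a corner of $\mathcal M$ (Section 3). A reflection argument shows that the image of $v$ attains its quasi-norm (Section 4). It follows that an isometry preserves bounded operators and matches these cones, and hence is a multiple of an operator-norm isometry (Section 5).

Three ideas are adapted from [WL]. Lemma 5 extends their Lemma 20, which is the case $v=1$ with $\tau(1)<\infty$. Lemma 6 is a variant of their Lemmas 2 and 9. The order argument in Lemma 14 follows their proof for finite traces.

## 2. Preliminaries

A projection is called *finite* if its trace is finite. We write $x=u_x|x|$ for the polar decomposition and $\operatorname{Re}x=(x+x^*)/2$. We use the basic properties of singular values [FK], in particular

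$$
\mu_t(x)=\inf\{\|xP\|_\infty:P\in\mathcal M\text{ a projection},\ \tau(1-P)\le t\},\tag{2.1}
$$

and, for $b,b'\in\mathcal M$,

$$
\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y),\qquad
\mu_t(x+b)\le\mu_t(x)+\|b\|_\infty,\qquad
\mu_t(bxb')\le\|b\|_\infty\|b'\|_\infty\mu_t(x).
$$

Thus $Q(x+y)\le K(Q(x)+Q(y))$, and $E_\varphi(\mathcal M)$ is an $\mathcal M$-bimodule closed under adjoints.

Put $m_x(\lambda)=\tau(1_{[\lambda,\infty)}(|x|))$. Since $\mu_t(x)>\lambda$ if and only if $t<\tau(1_{(\lambda,\infty)}(|x|))$, we have

$$
Q(x)=\sup_{\lambda>0}\lambda\,\varphi\bigl(\tau(1_{(\lambda,\infty)}(|x|))\bigr)
=\sup_{\lambda>0}\lambda\,\varphi(m_x(\lambda)).\tag{2.2}
$$

We use the following published results.

**(X)** *Complex uniform convexity* (Xu [X]; see also [PR, §2]). For $0<r\le2$ there is $\delta_r>0$ such that all $x,y\in L^r(\mathcal M,\tau)$ satisfy

$$
\|x\|_r^2+\delta_r\|y\|_r^2\le\max_{|\zeta|=1}\|x+\zeta y\|_r^2 .
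$$

Xu's inequality is stronger, with the $L^r$-mean over the circle in place of the maximum.

**(R)** A surjective real-linear isometry between $C^*$-algebras preserves the triple product $\{x,y,z\}=\frac12(xy^*z+zy^*x)$ [D, CDRV].

**(S)** A surjective real-linear isometry between the self-adjoint parts of unital $C^*$-algebras is the restriction of a Jordan $*$-isomorphism multiplied by a central self-adjoint unitary [K2, IR].

**(J)** A Jordan $*$-isomorphism between von Neumann algebras is normal and is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism [K1]. Suppose it preserves given faithful normal semifinite traces. By completion in the measure topology [Ne], it then extends to a Jordan $*$-isomorphism between the algebras of measurable operators, and the extension preserves the functions $m_x$.

**Convention.** We prove both parts of Theorem 1 together. Either $X=E_\varphi(\mathcal M)$ and $Y=E_\psi(\mathcal N)$, or $X$ and $Y$ are the self-adjoint parts of these spaces (the *self-adjoint case*). Put $X_b=X\cap\mathcal M$ and $Y_b=Y\cap\mathcal N$. Everything proved for $X$ also applies to $Y$, and $K$ is a doubling constant for both gauges.

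The reflection proof of the Mazur–Ulam theorem, due to Väisälä and Nica (see [Ni]), works for quasi-norms.

**Lemma 3.** *If $F:X\to Y$ is a surjective isometry, then $T=F-F(0)$ is real-linear.*

*Proof.* Fix $x_1,x_2\in X$ and let $x_0=(x_1+x_2)/2$. For an isometry $G$ of $X$ onto $X$ or onto $Y$, put

$$
\Delta(G)=Q\bigl(G(x_0)-\tfrac12(G(x_1)+G(x_2))\bigr).
$$

Then $\Delta(G)\le\frac K2Q(x_1-x_2)$. Let $R(y)=G(x_1)+G(x_2)-y$. The surjective isometry $G'=G^{-1}RG$ of $X$ interchanges $x_1$ and $x_2$, so

$$
\Delta(G')=Q(G'(x_0)-x_0)=Q(RG(x_0)-G(x_0))=2\Delta(G).
$$

Since $\Delta$ is bounded, it vanishes. Hence $F$ preserves midpoints and $T$ is $\mathbb Q$-linear. For real $\alpha$ and rational $\beta$ we have $Q(T(\alpha x)-\alpha Tx)\le2K|\alpha-\beta|Q(x)$. Let $\beta\to\alpha$. ∎

From now on, $T:X\to Y$ is a surjective real-linear isometry.

## 3. Directions in which the quasi-norm does not decrease

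For $x\in X$ define

$$
\mathcal A(x)=\{z\in X:\ Q(x+\varepsilon z)\ge Q(x)\text{ for all sufficiently small }\varepsilon>0\}.
$$

Clearly $T\mathcal A(x)=\mathcal A(Tx)$.

Let $\mathcal V(X)$ be the set of nonzero partial isometries $v\in X$ for which $e_v=v^*v$ is finite. For $v\in\mathcal V(X)$ put

$$
\rho_v(z)=\operatorname{Re}(v^*ze_v).
$$

The map $\rho_v$ is real-linear and takes self-adjoint values in $e_vS(\mathcal M,\tau)e_v$. It satisfies $\rho_v(v)=e_v$ and $\|\rho_v(z)\|_\infty\le\|z\|_\infty$.

If $\theta=\tau(e_v)$, then $\mu_t(v)=1_{(0,\theta)}(t)$ and $Q(v)=\varphi(\theta)$. The singular value inequalities give, for $z\in X$,

$$
\varphi(t)\mu_t(v+z)\le\varphi(t)+Q(z)\qquad(t>0),\tag{3.1}
$$

$$
\varphi(t)\mu_t(v+z)\le\varphi(t)\mu_{t/2}(z)\le KQ(z)\qquad(t\ge2\theta).\tag{3.2}
$$

**Lemma 4.** *If $v\in\mathcal V(X)$, $x\in X$, $c>0$ and $\rho_v(x)\ge ce_v$, then $Q(x)\ge cQ(v)$.*

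*Proof.* Let $h=v^*xe_v$. Then

$$
h^*h=(h-ce_v)^*(h-ce_v)+2c\operatorname{Re}h-c^2e_v\ge c^2e_v .
$$

Hence $\mu_t(x)\ge\mu_t(h)\ge c$ for $0<t<\tau(e_v)$. ∎

**Lemma 5.** *Let $v\in\mathcal V(X)$ and $z\in X$. If $\rho_v(z)\ge0$, then $z\in\mathcal A(v)$. The converse holds whenever $z(1-e_v)$ is bounded.*

*Proof.* The first assertion follows from Lemma 4, since $\rho_v(v+\varepsilon z)\ge e_v$.

For the converse put $e=e_v$, $\theta=\tau(e)$ and $k=\rho_v(z)$. Suppose that $z(1-e)$ is bounded and $k\not\ge0$. Choose $c>0$ with $f_0=1_{(-\infty,-c]}(k)\ne0$, and note that $f_0\le e$. Choose $L$ with $\tau(1_{(L,\infty)}(|z|))<\tau(f_0)$. Then $f=f_0\wedge1_{[0,L]}(|z|)$ is nonzero, $zf$ is bounded, and $fkf\le-cf$.

Put $P=f+(1-e)$ and $M=\|zP\|_\infty<\infty$. Let $\xi$ be a unit vector in the range of $P$, and write $\xi_1=f\xi$ and $\xi_2=(1-e)\xi$. Then $v\xi=v\xi_1$ and $\operatorname{Re}\langle z\xi_1,v\xi_1\rangle\le-c\|\xi_1\|^2$. Therefore

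$$
\begin{aligned}
\|(v+\varepsilon z)\xi\|^2
&\le(1-2c\varepsilon)\|\xi_1\|^2+2\varepsilon M\|\xi_2\|+\varepsilon^2M^2\\
&\le(1-2c\varepsilon)\|\xi_1\|^2+\tfrac12\|\xi_2\|^2+3\varepsilon^2M^2\\
&\le\max\{1-2c\varepsilon,\tfrac12\}+3\varepsilon^2M^2 .
\end{aligned}
$$

So $\beta_\varepsilon=\|(v+\varepsilon z)P\|_\infty<1$ for small $\varepsilon>0$.

Let $\theta_0=\tau(1-P)=\theta-\tau(f)<\theta$. We use (3.1), then (2.1) with $P$, then (2.1) with $1-e$, and then (3.2). This gives, for $t>0$,

$$
\varphi(t)\mu_t(v+\varepsilon z)\le
\begin{cases}
\varphi(\theta_0)+\varepsilon Q(z),&t<\theta_0,\\
\beta_\varepsilon\,\varphi(\theta),&\theta_0\le t<\theta,\\
\varepsilon M\varphi(2\theta),&\theta\le t<2\theta,\\
\varepsilon KQ(z),&t\ge2\theta.
\end{cases}
$$

Since $\varphi(\theta_0)<\varphi(\theta)$, all four bounds are less than $\varphi(\theta)=Q(v)$ for small $\varepsilon$. Thus $z\notin\mathcal A(v)$. ∎

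## 4. Images of partial isometries attain their quasi-norm

A *norming pair* for a nonzero $y\in X$ is a pair $(w,c)$, with $w\in\mathcal V(X)$ and $c>0$, such that

$$
\rho_w(y)\ge ce_w\qquad\text{and}\qquad cQ(w)=Q(y).
$$

For such a pair,

$$
cw-y\in\mathcal A(y),\qquad\text{and}\qquad h\in\mathcal A(y)\ \text{ whenever }h\in X,\ \rho_w(h)\ge0.\tag{4.1}
$$

Indeed, for $0<\varepsilon\le1$ the images of $y+\varepsilon(cw-y)$ and $y+\varepsilon h$ under $\rho_w$ dominate $ce_w$, so Lemma 4 applies.

**Lemma 6.** *Suppose that $0\ne y\in X$ has no norming pair. Then there are mutually orthogonal projections $g_n\in\mathcal M$ such that $yg_n\in X$ and*

$$
\liminf_{n}Q(y+s\,yg_n)\ge(1+s)Q(y)\qquad(0<s\le1).\tag{4.2}
$$

*Proof.* In the self-adjoint case, all the projections $g_n$ chosen below commute with $y$, so $yg_n\in X$.

Write $m=m_y$. By (2.2), choose $\lambda_n>0$ with $\lambda_n\varphi(m(\lambda_n))\to Q(y)$ and $\lambda_n\to\lambda\in[0,\infty]$.

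Suppose first that $\lambda\in\{0,\infty\}$. Pass to a subsequence for which the intervals $[\lambda_n,2\lambda_n)$ are disjoint, and put $g_n=1_{[\lambda_n,2\lambda_n)}(|y|)$. Since $|y+syg_n|=|y|(1+sg_n)$ and $s\le1$, we have

$$
m_{y+syg_n}\bigl((1+s)\lambda_n\bigr)\ge m(\lambda_n).
$$

Now (2.2) gives (4.2).

Suppose next that $0<\lambda<\infty$. For $0<\lambda'<\lambda$,

$$
\lambda'\varphi(m(\lambda'))\le Q(y)\le\lambda\,\varphi(m(\lambda')).\tag{4.3}
$$

Let $t_0=\lim_{\lambda'\uparrow\lambda}m(\lambda')$. If $t_0<\infty$, then $m(\lambda)=t_0$ by normality. If $0<t_0<\infty$, then (4.3) gives $Q(y)=\lambda\varphi(t_0)$, and $(u_y1_{[\lambda,\infty)}(|y|),\lambda)$ is a norming pair. This is excluded, so $t_0\in\{0,\infty\}$. (These two cases cannot occur for $\varphi(t)=t^{1/p}$.)

Right multiplication by $g_n$ gives $Q(y+syg_n)\ge(1+s)Q(yg_n)$. It therefore suffices to arrange that $\liminf_nQ(yg_n)\ge Q(y)$.

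*The case $t_0=0$.* By (4.3), $Q(y)=\lambda\varphi(0+)$ and $m(\lambda')>0=m(\lambda)$ for every $\lambda'<\lambda$. We can thus choose positive numbers $\beta_n\uparrow\lambda$ with $g_n=1_{[\beta_n,\beta_{n+1})}(|y|)\ne0$. Then $Q(yg_n)\ge\beta_n\varphi(0+)\to Q(y)$.

*The case $t_0=\infty$.* By (4.3), $Q(y)=\lambda\varphi(\infty)$. By (2.2), $m(\lambda'')<\infty$ for every $\lambda''>\lambda$. So the measure $\sigma(B)=\tau(1_B(|y|))$ is infinite on every neighbourhood of $\lambda$.

* If $\sigma(\{\lambda\})<\infty$, choose $\eta_n\downarrow0$ with $\eta_1<\lambda$ such that $B_n=\{t:\eta_{n+1}\le|t-\lambda|<\eta_n\}$ satisfies $\sigma(B_n)\ge n$. Put $g_n=1_{B_n}(|y|)$.
* If $\sigma(\{\lambda\})=\infty$, use semifiniteness to choose orthogonal finite projections $g_n\le1_{\{\lambda\}}(|y|)$ with $\tau(g_n)\ge n$. In the self-adjoint case, choose them under one of $1_{\{\lambda\}}(y)$ and $1_{\{-\lambda\}}(y)$ that has infinite trace.

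In both situations $Q(yg_n)\ge(\lambda-o(1))\varphi(n)\to Q(y)$. ∎

The next lemma shows that a partial isometry cannot behave in this way.

**Lemma 7.** *Let $v\in\mathcal V(X)$ and $z_1,z_2,\ldots\in X$. Assume that*

1. *$Q(\sum_{n\le N}\alpha_nz_n)\le Q(v)$ for all $N$ and all $\alpha_n\in[-1,1]$;*
2. *$Q(v-sz_n)\le Q(v)$ for all $n$ and all $0<s\le1$.*

*Then $\limsup_nQ(v+sz_n)\le Q(v)$ for all sufficiently small $s>0$.*

*Proof.* Put $e=e_v$ and $\theta=\tau(e)$. We first show that

$$
\mu_\eta(z_ne)\to0\qquad\text{for every }\eta>0.\tag{4.4}
$$

Choose $0<r<1$ with $K^r<2$. Since $\varphi(2^{-k}\theta)\ge K^{-k}\varphi(\theta)$,

$$
C^r:=\int_0^\theta\varphi(t)^{-r}\,dt\le\theta\,\varphi(\theta)^{-r}\sum_{k\ge1}(K^r/2)^k<\infty .
$$

For $x\in E_\varphi(\mathcal M)$ we have $\mu_t(xe)\le Q(x)/\varphi(t)$, and $\mu_t(xe)=0$ for $t\ge\theta$. Hence $\|xe\|_r\le CQ(x)$.

By (X) and induction, there are unimodular numbers $\zeta_n$ such that, for every $N$,

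$$
\delta_r\sum_{n\le N}\|z_ne\|_r^2\le\Bigl\|\sum_{n\le N}\zeta_nz_ne\Bigr\|_r^2 .
$$

Splitting the $\zeta_n$ into real and imaginary parts and using assumption 1, we see that the right side is at most $(2KC\,Q(v))^2$. Thus $\|z_ne\|_r\to0$. This implies (4.4), because $\mu_\eta(x)\le\eta^{-1/r}\|x\|_r$.

Now fix $s\in(0,1]$ so small that $sK\le1$ and $\varphi(\theta/2)+sQ(v)\le Q(v)$. We have $Q(z_n)\le Q(v)$, so (3.1) and (3.2) give

$$
\varphi(t)\mu_t(v+sz_n)\le Q(v)\qquad\text{for }t\notin[\theta/2,2\theta].
$$

For the remaining $t$ we use the identity

$$
v+sz_n=(v-sz_n)(2e-1)+2s\,z_ne .
$$

The operator $2e-1$ is unitary. So for $0<\eta<\theta/2$ and $t\in[\theta/2,2\theta]$, assumption 2 gives

$$
\begin{aligned}
\varphi(t)\mu_t(v+sz_n)
&\le\varphi(t)\mu_{t-\eta}(v-sz_n)+2s\,\varphi(t)\mu_\eta(z_ne)\\
&\le\frac{\varphi(t)}{\varphi(t-\eta)}\,Q(v)+2\varphi(2\theta)\mu_\eta(z_ne).
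\end{aligned}
$$

By (4.4),

$$
\limsup_nQ(v+sz_n)\le Q(v)\max_{\theta/2\le t\le2\theta}\frac{\varphi(t)}{\varphi(t-\eta)} .
$$

The maximum tends to $1$ as $\eta\downarrow0$, because $\varphi$ is continuous and positive. ∎

**Proposition 8.** *For every $v\in\mathcal V(X)$, the element $Tv$ has a norming pair.*

*Proof.* Suppose that $y=Tv$ has none. Take $g_n$ from Lemma 6 and put $z_n=T^{-1}(yg_n)$. The operators $\sum_{n\le N}\alpha_ng_n$, for $|\alpha_n|\le1$, and $1-sg_n$, for $0<s\le1$, are contractions. Hence both assumptions of Lemma 7 hold. For small $s>0$ we obtain

$$
(1+s)Q(v)\le\liminf_nQ(y+syg_n)=\liminf_nQ(v+sz_n)\le Q(v),
$$

which is impossible. ∎

## 5. Recovering the operator norm

**Proposition 9.** $T(X_b)=Y_b$.

*Proof.* Suppose that $Tz$ is bounded and $z$ is not. Choose $\lambda>0$ such that $e=1_{(\lambda,\infty)}(|z|)$ is finite. Then $v=u_ze\in\mathcal V(X)$, the operator $z(1-e)$ is bounded, and $\rho_v(z)=|z|e$ is unbounded.

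Let $(w,c)$ be a norming pair for $Tv$, and put $\gamma=\|Tz\|_\infty/c$. Then $\rho_w(\gamma Tv-Tz)\ge0$. By (4.1), $\gamma Tv-Tz\in\mathcal A(Tv)$, so $\gamma v-z\in\mathcal A(v)$. Lemma 5 now gives $|z|e\le\gamma e$, a contradiction.

Thus $T^{-1}(Y_b)\subset X_b$. The same argument applies to $T^{-1}$. ∎

Call $(v,w,c)$ a *matching* for $T$ if $v\in\mathcal V(X)$ and $(w,c)$ is a norming pair for $Tv$.

**Lemma 10.** *Let $(v,w,c)$ be a matching for $T$. Then $(w,v,1/c)$ is a matching for $T^{-1}$, and for all $z\in X_b$,*

$$
\rho_v(z)\ge0\iff\rho_w(Tz)\ge0,\tag{5.1}
$$

$$
\rho_w(Tv)=ce_w,\tag{5.2}
$$

$$
\|\rho_w(Tz)\|_\infty=c\,\|\rho_v(z)\|_\infty.\tag{5.3}
$$

*Proof.* Put $x=cT^{-1}w$, which is bounded by Proposition 9. By (4.1), $cw-Tv\in\mathcal A(Tv)$, so $x-v\in\mathcal A(v)$. Lemma 5 gives

$$
\rho_v(x-v)\ge0,\tag{5.4}
$$

that is, $\rho_v(T^{-1}w)\ge c^{-1}e_v$. Also $c^{-1}Q(v)=Q(w)=Q(T^{-1}w)$. So $(w,v,1/c)$ is a matching for $T^{-1}$.

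If $z\in X_b$ and $\rho_w(Tz)\ge0$, then $Tz\in\mathcal A(Tv)$ by (4.1). Hence $z\in\mathcal A(v)$, and $\rho_v(z)\ge0$ by Lemma 5. The converse follows by applying this to $T^{-1}$, the matching $(w,v,1/c)$ and the bounded element $Tz$. This proves (5.1).

By (5.4) and (5.1), $\rho_w(cw-Tv)\ge0$. Together with $\rho_w(Tv)\ge ce_w$, this gives (5.2).

Finally, apply (5.1) to $\gamma v\pm z$ for $\gamma\ge0$ and use (5.2). We find that $-\gamma e_v\le\rho_v(z)\le\gamma e_v$ if and only if $-c\gamma e_w\le\rho_w(Tz)\le c\gamma e_w$. This is (5.3). ∎

**Proposition 11.** *There is $a>0$ such that $\|Tz\|_\infty=a\|z\|_\infty$ for all $z\in X_b$.*

*Proof.* If $\mathcal M=\mathbb C1$, comparison of real dimensions gives $\mathcal N=\mathbb C1$. Both quasi-norms are then multiples of the modulus, and the claim is clear. So assume $\mathcal M\ne\mathbb C1$.

For $v_1,v\in\mathcal V(X)$, write $v_1\preceq v$ if $v_1=vf$ for a projection $f\le e_v$. In that case $e_{v_1}=f$ and

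$$
\rho_{v_1}(z)=f\rho_v(z)f.\tag{5.5}
$$

*Step 1: if $(v,w,c)$ and $(v_1,w_1,c_1)$ are matchings and $v_1\preceq v$, then $c=c_1$.*

By (5.5), (5.1) and Proposition 9, every $h\in Y_b$ satisfies

$$
\rho_w(h)\ge0\ \Longrightarrow\ \rho_{w_1}(h)\ge0.\tag{5.6}
$$

Since $\rho_w(w_1)$ is a self-adjoint contraction in $e_w\mathcal Ne_w$, we may take $h=w-w_1$ in (5.6). This gives $\rho_{w_1}(w)\ge e_{w_1}$. As $\rho_{w_1}(w)$ is a contraction in $e_{w_1}\mathcal Ne_{w_1}$, it equals $e_{w_1}$.

By (5.2) we may also take $h=\pm(Tv-cw)$. Hence $\rho_{w_1}(Tv)=c\rho_{w_1}(w)=ce_{w_1}$. Now (5.3) and (5.5) give

$$
c=\|\rho_{w_1}(Tv)\|_\infty=c_1\|\rho_{v_1}(v)\|_\infty=c_1 .
$$

Every $v\in\mathcal V(X)$ occurs in a matching, by Proposition 8. The case $v_1=v$ shows that the constant $c=c(v)$ depends only on $v$.

*Step 2: $c(v)$ is independent of $v$.*

Any two nonzero finite projections $g,g'$ satisfy $g,g'\preceq g\vee g'$. So $c$ takes a single value $a$ on these projections.

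Let $v\in\mathcal V(X)$. Since $\mathcal M\neq\mathbb C1$, there is a finite projection $g\ge v^*v\vee vv^*$ that is not minimal. The algebra $g\mathcal Mg$ is finite, so it contains a unitary $U$ with $v\preceq U$. In the self-adjoint case take $U=v+g-v^2$.

Choose a projection $f\le g$ commuting with $U$, with $f\ne0,g$. We can take a spectral projection of $U$ if $U\notin\mathbb Cg$, and any nontrivial subprojection of $g$ otherwise. Then

$$
v\preceq U\succeq Uf\preceq Uf+(g-f)\succeq g-f
$$

is a chain in $\mathcal V(X)$. By Step 1, $c(v)=c(g-f)=a$.

*Step 3: conclusion.*

For $z\in X_b$ we have

$$
\|z\|_\infty=\sup_{v\in\mathcal V(X)}\|\rho_v(z)\|_\infty .\tag{5.7}
$$

Indeed, for $0<\lambda<\|z\|_\infty$ choose a nonzero finite projection $e\le1_{(\lambda,\infty)}(|z|)$. In the self-adjoint case choose it under $1_{(\lambda,\infty)}(z)$ or under $1_{(\lambda,\infty)}(-z)$. Then $v=u_ze\in\mathcal V(X)$ and $\rho_v(z)=e|z|e\ge\lambda e$.

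Every $v\in\mathcal V(X)$ occurs in a matching for $T$. So does every $w\in\mathcal V(Y)$, by Proposition 8 and Lemma 10 applied to $T^{-1}$. Take the supremum in (5.3) over all matchings, and use (5.7) in $X$ and in $Y$. This gives $\|Tz\|_\infty=a\|z\|_\infty$. ∎

## 6. Proof of Theorem 1

For a central projection $\pi\in\mathcal N$, write $C_\pi(y)=\pi y+(1-\pi)y^*$. This real-linear map is its own inverse. It preserves adjoints, Jordan products and the functions $m_y$.

The next lemma is a standard consequence of (R) and (S). We include the proof.

**Lemma 12.** *Let $\mathcal I\subset\mathcal M$ and $\mathcal I'\subset\mathcal N$ be norm-closed, weak$^*$-dense two-sided ideals.*

*(a) Every surjective real-linear operator-norm isometry $G:\mathcal I\to\mathcal I'$ has the form $G(x)=uC_\pi(J(x))$. Here $u\in\mathcal N$ is unitary, $\pi\in\mathcal N$ is a central projection, and $J:\mathcal M\to\mathcal N$ is a Jordan $*$-isomorphism.*

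*(b) Every surjective real-linear operator-norm isometry $G:\mathcal I_{\rm sa}\to\mathcal I'_{\rm sa}$ has the form $G=uJ$, with $J$ as in (a) and $u$ a central self-adjoint unitary.*

*Proof.* (a) By (R), the bidual map $G^{**}:\mathcal I^{**}\to(\mathcal I')^{**}$ preserves triple products.

An element $x\in\mathcal I^{**}$ is a multiplier of $\mathcal I$ if and only if $\{x,\mathcal I,\mathcal I\}\subset\mathcal I$. To see the nontrivial direction, assume this inclusion. Then $D(h)=xh+hx=2\{x,h^{1/2},h^{1/2}\}$ lies in $\mathcal I$ for all $h\in\mathcal I_+$. Hence so do

$$
xh^2=\tfrac12\bigl(D(h^2)+D(h)h-hD(h)\bigr)\qquad\text{and}\qquad h^2x=D(h^2)-xh^2,
$$

and the elements $h^2$ span $\mathcal I$.

Thus $G^{**}$ maps the multiplier algebra of $\mathcal I$ onto that of $\mathcal I'$. The multiplier algebra can be computed as the idealizer in the weak closure in any faithful nondegenerate representation [P, §3.12]. So these two algebras are $\mathcal M$ and $\mathcal N$. Consequently $G$ extends to a real-linear isometry of $\mathcal M$ onto $\mathcal N$ that preserves triple products. We denote it again by $G$.

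Put $u=G(1)$. Then $\{u,u,y\}=y$ for all $y\in\mathcal N$, so $uu^*+u^*u=2$. As $\|u\|_\infty=1$, the operator $u$ is unitary. The map $R=u^*G$ is unital and preserves triple products. It therefore preserves adjoints $x^*=\{1,x,1\}$ and Jordan products $x\circ y=\{x,1,y\}$.

It follows that $j=-iR(i1)$ is a self-adjoint unitary and that $R(ix)=i\,j\circ R(x)$. Applying this twice gives $y=j\circ(j\circ y)=\frac12(y+jyj)$ for all $y\in\mathcal N$, so $j$ is central. Put $\pi=(1+j)/2$. Then $J=C_\pi R$ is complex-linear, hence a Jordan $*$-isomorphism, and $G=uC_\pi J$.

(b) By (S) applied to $G^{**}$, the complex-linear extension of $G$ is an isometry of $\mathcal I$ onto $\mathcal I'$. By (a), $G=uJ$ on $\mathcal I_{\rm sa}$. By weak$^*$-density and normality of $J$, the operator $uy$ is self-adjoint for every $y\in\mathcal N_{\rm sa}$. Hence $u$ is self-adjoint and central. ∎

**Lemma 13.** *Let $a,u,\pi,J$ be as in Theorem 1(a). Then $J$ extends to a Jordan $*$-isomorphism $S(\mathcal M,\tau)\to S(\mathcal N,\nu)$, and $V=auC_\pi J$ is a real-linear isometry of $E_\varphi(\mathcal M)$ onto $E_\psi(\mathcal N)$. If $u$ is central and self-adjoint, then $V$ maps the self-adjoint part onto the self-adjoint part.*

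*Proof.* By (J), $\tau_1=\nu\circ J$ is a faithful normal semifinite trace on $\mathcal M$. We claim that it has the same finite projections as $\tau$.

Suppose that $\tau(e)<\infty=\tau_1(e)$. Choose a projection $0\ne f\le e$ with $\tau_1(f)<\infty$. Then $\tau_1(e-f)=\tau_1(e)$, so (1.2) gives $\varphi(\tau(e-f))=\varphi(\tau(e))$. This contradicts strict monotonicity. The other direction is symmetric.

Hence $S(\mathcal M,\tau)=S(\mathcal M,\tau_1)$. Applying (J) to the trace-preserving map $J:(\mathcal M,\tau_1)\to(\mathcal N,\nu)$ gives the extension. By (2.2) and (1.2), every $x\in S(\mathcal M,\tau)$ satisfies

$$
Q(Vx)=\sup_{\lambda>0}\lambda\,a\,\psi\bigl(\tau_1(1_{[\lambda,\infty)}(|x|))\bigr)
=\sup_{\lambda>0}\lambda\,\varphi(m_x(\lambda))=Q(x),
$$

with infinite values allowed. Since $V$ is a bijection between the algebras of measurable operators, the assertions follow. ∎

Bounded operators are generally not dense in $X$. The next lemma replaces density.

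**Lemma 14.** *A surjective real-linear isometry $W:X\to X$ that fixes $X_b$ pointwise is the identity.*

*Proof.* Let $\omega\in\{1,i\}$. In the self-adjoint case take only $\omega=1$. We claim that, for $z\in X$,

$$
\operatorname{Re}(\bar\omega z)\ge0\iff\operatorname{Re}(\bar\omega\,Wz)\ge0.\tag{6.1}
$$

Suppose that $\operatorname{Re}(\bar\omega z)\ge0$ but $k=\operatorname{Re}(\bar\omega\,Wz)\not\ge0$. Choose $c>0$ and a nonzero finite projection $f\le1_{(-\infty,-c]}(k)$. Choose a finite projection $e\ge f$ such that $(Wz)(1-e)$ is bounded.

We have $\rho_{\omega e}(z)=e\operatorname{Re}(\bar\omega z)e\ge0$, so $z\in\mathcal A(\omega e)$. Since $W$ fixes $\omega e$, also $Wz\in\mathcal A(\omega e)$. Lemma 5 gives $eke\ge0$, which contradicts $fkf\le-cf$. The reverse implication in (6.1) follows by using $W^{-1}$.

In the case $X=E_\varphi(\mathcal M)$, applying (6.1) to $\pm z$ shows that $W$ maps each of $E_\varphi(\mathcal M)_{\rm sa}$ and $iE_\varphi(\mathcal M)_{\rm sa}$ onto itself. So in both cases $W_\omega(h)=\bar\omega W(\omega h)$ is an order automorphism of $E_\varphi(\mathcal M)_{\rm sa}$ that fixes its bounded elements.

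Let $0\le h\in E_\varphi(\mathcal M)$ and $h_n=h1_{[0,n]}(h)$. Then $W_\omega h\ge W_\omega h_n=h_n$. Since $h_n\to h$ in measure and the positive cone is closed in measure, $W_\omega h\ge h$. Likewise $W_\omega^{-1}h\ge h$, which gives $h\ge W_\omega h$.

Thus $W(\omega h)=\omega h$. These elements span $X$ over $\mathbb R$. ∎

**Proof of Theorem 1.** Sufficiency is Lemma 13.

Conversely, let $F:X\to Y$ be a surjective isometry. By Lemma 3, $T=F-F(0)$ is real-linear. Let $\mathcal I$ and $\mathcal I'$ be the operator-norm closures of $E_\varphi(\mathcal M)\cap\mathcal M$ and $E_\psi(\mathcal N)\cap\mathcal N$. These are two-sided ideals containing all finite projections, so they are weak$^*$-dense.

By Propositions 9 and 11, $a^{-1}T|_{X_b}$ extends to an operator-norm isometry of $\mathcal I$ onto $\mathcal I'$, or of $\mathcal I_{\rm sa}$ onto $\mathcal I'_{\rm sa}$. Lemma 12 gives

$$
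Tx=auC_\pi(J(x))\qquad(x\in X_b).
$$

In the self-adjoint case, $u$ is central and self-adjoint, and we take $\pi=1$.

For a finite projection $e$,

$$
\varphi(\tau(e))=Q(e)=Q(auJ(e))=a\,\psi(\nu(J(e))).
$$

Every projection is the supremum of the increasing net of its finite subprojections. So (1.2) follows from normality and the continuity of $\varphi$ and $\psi$ on $(0,\infty]$.

By Lemma 13, $V=auC_\pi J$ is an isometry of $X$ onto $Y$. The map $V^{-1}T$ fixes $X_b$, so $T=V$ by Lemma 14.

It remains to prove uniqueness. The number $a$ is determined by $\|Tx\|_\infty=a\|x\|_\infty$ on $X_b$. The map $G=uC_\pi J$ is weak$^*$-continuous on $\mathcal M$. Hence $T|_{X_b}$ determines $G$ on $\mathcal M$, or on $\mathcal M_{\rm sa}$ in the self-adjoint case. Then $u=G(1)$, and $J=u^*G$ on $\mathcal M_{\rm sa}$. In case (a), $\pi$ is determined by $G(i1)=iu(2\pi-1)$. This identity also shows that complex linearity forces $\pi=1$, and the converse is clear. ∎

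## 7. Consequences and examples

**Proof of Corollary 2.** For $\varphi(t)=t^{1/p}$ and $\psi(t)=t^{1/q}$, condition (1.2) reads

$$
\nu(J(e))=a^{-q}\,\tau(e)^{q/p}.
$$

If $p=q$, this says that $\nu\circ J=a^{-p}\tau$ on projections, and hence on $\mathcal M_+$ by the spectral theorem. This proves (a), and also sufficiency in (b), with $a=\kappa^{-1/p}$.

If $\mathcal M\ne\mathbb C1$, it contains two orthogonal projections with finite traces $s,t>0$. Additivity of $\nu\circ J$ gives $(s+t)^{q/p}=s^{q/p}+t^{q/p}$, so $p=q$. This proves necessity in (b). ∎

Over a non-atomic algebra, the metric also determines the gauge up to scaling.

**Corollary 15.** *If $\mathcal M$ is non-atomic, then (1.2) holds if and only if there is $\kappa>0$ such that $\nu\circ J=\kappa\tau$ and $\varphi(t)=a\psi(\kappa t)$ for $0<t<\tau(1)$.*

*Proof.* Assume (1.2). Every $t\in(0,\tau(1))$ is the trace of some projection $e$. The number $g(t)=\nu(J(e))$ depends only on $t$, because $\psi$ is injective. It is positive, and it is finite by the proof of Lemma 13.

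By non-atomicity, $g(s+t)=g(s)+g(t)$ whenever $s+t<\tau(1)$. Hence $g(t)=\kappa t$ for some $\kappa>0$, and $\varphi(t)=a\psi(\kappa t)$. Every projection is an orthogonal sum of projections of trace less than $\tau(1)$, so $\nu\circ J=\kappa\tau$ by normality. The converse follows from the continuity of the gauges. ∎

**An atomic example with $a\neq1$.** Give the point $n\in\mathbb Z$ the mass $2^n$. A permutation of $\mathbb Z$ multiplies this measure by a constant exactly when it is a translation. By Corollary 2, the surjective complex-linear isometries of the corresponding weak $L^p$ space are exactly

$$
(Tx)(n)=2^{k/p}\,u(n)\,x(n+k),\qquad k\in\mathbb Z,\quad|u(n)|=1.
$$

**Strict monotonicity cannot be dropped.** Let $\mathcal M=\mathbb C^2$ with atoms of traces $1$ and $2$, and let $\varphi(t)=\min\{t,2\}$. This function is continuous, nondecreasing and doubling, and $Q(x_1,x_2)=\max\{|x_1|,2|x_2|\}$. The map $(x_1,x_2)\mapsto(2x_2,x_1/2)$ is a surjective linear isometry that is not of the form (1.1).
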